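# Smooth approximation of manifolds of finite Möbius energy in every dimension and codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blatt proved that a closed curve of finite Möbius energy is a limit of smooth curves, in $W^{3/2,2}$ and in energy. We prove the corresponding theorem in every dimension and codimension. We assume only a rectifiable closed topological manifold with finite measure and finite energy. No parametrization, flatness or density bound is assumed, and the approximation is realized by an ambient isotopy. We also identify the energy space, which answers a question of Käfer and von der Mosel.

## 1. Introduction

### Setting

Let $1\le m<n$, and let $G$ be the Grassmannian of $m$-planes in $\mathbb R^n$. We identify planes with orthogonal projections and use the operator norm, so that $|V-W|=|V^\perp W|$. Balls are closed, and $\omega_m$ is the volume of the unit $m$-ball.

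A *rectifiable manifold* is a nonempty compact set $\Sigma\subset\mathbb R^n$ that is a topological $m$-manifold without boundary, is countably $(\mathcal H^m,m)$-rectifiable, and satisfies $\mathcal H^m(\Sigma)<\infty$. Let $\mu=\mathcal H^m|_\Sigma$, and let $P_x$ be the approximate tangent plane. The varifold $\hat\mu$ is the image of $\mu$ under $x\mapsto(x,P_x)$.

For $x\ne y$ put $e=(y-x)/|y-x|$ and $R_{xy}=I-2e\otimes e$, and define
$$\kappa(x,y)=|R_{xy}P_xR_{xy}-P_y|,\qquad \beta(x,y)=|P_x^\perp e|,\qquad \lambda(x,y)=|P_x-P_y|+\beta(x,y).$$
Throughout, $0<s<1$ and $1\le p<\infty$. Set
$$I[f]=\iint\frac{f(x,y)^p}{|x-y|^{m+sp}}\,d\mu\,d\mu,\qquad E_{s,p}=I[\kappa],\qquad TP_{s,p}=I[\beta],\qquad [P]_{s,p}^p=I[\,|P_x-P_y|\,].$$
For $sp=m$, the $E_{s,p}$ are the Möbius invariant energies of [KM], and the $TP_{s,p}$ are scale invariant tangent-point energies.

If $\xi$ is a measurable unit $m$-vector field orienting $P$, the Kusner–Sullivan energy [KS] is
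$$E_{KS}=\iint\frac{(1-\cos\vartheta)^m}{|x-y|^{2m}}\,d\mu\,d\mu,\qquad \cos\vartheta=-\langle R_{xy}\xi_x,\xi_y\rangle .$$
For a closed curve, $E_{KS}+4$ is O'Hara's Möbius energy, by the cosine formula of Doyle and Schramm.

A *blow-up sequence* is a sequence $(\Sigma-x_k)/r_k$ with $x_k\in\Sigma$ and $r_k\to0$. We call $\Sigma$ *vanishing chord-arc* if every blow-up sequence has a subsequence converging to some $V\in G$, both locally in Hausdorff distance and as varifolds with multiplicity one. This is a parametrization-free version of the condition $\gamma'\in VMO$ for simple closed curves; compare [S, KT].

### Previous results

*Curves.* Blatt [B1] showed that mollifying an arclength parametrized curve with $\gamma'\in VMO$ gives regular curves. Using his characterization of finite Möbius energy by $W^{3/2,2}$ regularity [B2], he deduced smooth approximation in energy, answering a question of He [H]. Later work on curves includes the scale invariant tangent-point energies [BRSV] and the stability of knot type at low regularity [BGRM].

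*Smoothing in higher dimensions.* Lipschitz immersions with differential in $VMO$ can be approximated by smooth immersions [LMR, Theorem IV.23]. This presupposes a nondegenerate Lipschitz parametrization. Semmes [S] constructed approximations of chord-arc hypersurfaces with small constant. Neither result concerns the energies above.

*Energies in higher dimensions.* For tangent-point energies above the scale invariant exponent, regularity and the energy space are known [SM, B3]. For the Möbius energies, the strongest results I know are those of Käfer and von der Mosel [KM]:

- A finite energy set that satisfies uniform cone and mass conditions is locally a Lipschitz graph.
- Local graph representations of class $C^{0,1}\cap W^{1+m/p,p}$ imply finite energy.

They leave open whether this Sobolev regularity is necessary when $m\ge2$, even for $C^1$ submanifolds. They announce the corresponding characterization for the scale invariant tangent-point energy on admissible sets.

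### New results

**Theorem A.** Let $\Sigma$ be a rectifiable manifold and let $sp\ge m$. Suppose that $E_{s,p}(\Sigma)$ or $TP_{s,p}(\Sigma)$ is finite. Then there is an isotopy $(H_\varepsilon)_{0\le\varepsilon\le\varepsilon_0}$ of homeomorphisms of $\mathbb R^n$, with $H_0=\mathrm{id}$, such that $\Sigma_\varepsilon=H_\varepsilon(\Sigma)$ is a $C^\infty$ submanifold for $\varepsilon>0$ and
$$E_{s,p}(\Sigma_\varepsilon)\to E_{s,p}(\Sigma),\qquad TP_{s,p}(\Sigma_\varepsilon)\to TP_{s,p}(\Sigma)\qquad(\varepsilon\to0).$$
The tangent planes converge strongly in $W^{s,p}$, in the sense of Theorem C. Likewise, if $E_{KS}(\Sigma)<\infty$, there are such $\Sigma_\varepsilon$, oriented, with $E_{KS}(\Sigma_\varepsilon)\to E_{KS}(\Sigma)$.

Thus finite energy forces $\Sigma$ to be locally flat and smoothable. In each topological ambient isotopy class, the infimum of the energy over rectifiable manifolds equals the infimum over smooth ones.

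The oriented statement is proved in Section 6. The rest of Theorem A follows from the next two theorems.

**Theorem B (energy space).** Let $\Sigma$ be a rectifiable manifold.

1. If $sp\ge m$ and $E_{s,p}$ or $TP_{s,p}$ is finite, then $\Sigma$ is vanishing chord-arc.
2. If $\Sigma$ is vanishing chord-arc, then for any $s,p$ the quantities $E_{s,p}$, $TP_{s,p}$, $[P]_{s,p}$ are all finite or all infinite.

**Theorem C (mollification).** Let $\Sigma$ be a vanishing chord-arc rectifiable manifold. There is an isotopy $H_\varepsilon$ of $\mathbb R^n$ with $H_0=\mathrm{id}$ such that $\Sigma_\varepsilon=H_\varepsilon(\Sigma)$ is smooth for $\varepsilon>0$, lies at Hausdorff distance $o(\varepsilon)$ from $\Sigma$, and converges to $\Sigma$ as a varifold. For every $(s,p)$ with $[P]_{s,p}<\infty$, the following hold.

1. Let $Q$ be the tangent plane field of $\Sigma_\varepsilon$ and $\pi_\varepsilon$ the nearest point projection onto $\Sigma_\varepsilon$. Then $\|Q\circ\pi_\varepsilon-P\|_{L^p(\mu)}+[Q\circ\pi_\varepsilon-P]_{s,p}\to0$.
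2. We have $\iint f\,d\hat\mu_\varepsilon\,d\hat\mu_\varepsilon\to\iint f\,d\hat\mu\,d\hat\mu$ whenever $f(x,V,y,W)$ is continuous for $x\ne y$ and
$$|f|\le C\big(|V-W|+|V^\perp e|\big)^p|x-y|^{-m-sp}.$$

Part 2 covers $E_{s,p}$ because
$$R_{xy}VR_{xy}-V=2e\otimes V^\perp e+2V^\perp e\otimes e-4\langle e,V^\perp e\rangle\, e\otimes e. \tag{1}$$

On the graph of a Lipschitz map $u$, differences of $P$ are comparable to differences of $Du$. So Theorem B gives the missing implication in the question of [KM], for compact sets equipped with their tangent planes.

**Corollary D.** Let $p>m$. A compact submanifold that is locally a Lipschitz graph has finite energy $E_{m/p,p}$ if and only if its graph functions lie in $W^{1+m/p,p}_{\rm loc}$.

Finite energy manifolds need not be locally Lipschitz graphs; see Section 6.

### Tools and credit

The use of linking numbers to bound mass from below follows [SM]. The Lipschitz decompositions in Sections 3 and 4 follow ideas of Semmes [S]. Defining a smooth manifold by averaged projections is familiar from manifold fitting [FMN]. The fact that averages of a VMO map stay near its target is the observation behind [BN] and [B1].

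We use Reifenberg's theorem in the following form [DT, Theorem 1.1].

> For each $\sigma\in(0,1/10)$ there is $\eta>0$ with the following property. Let $X\ni0$ be closed. Suppose that for all $y\in X\cap B(0,10)$ and $0<t\le10$ there is an affine $m$-plane $L_{y,t}\ni y$ such that, in $B(y,t)$, each of $X$ and $L_{y,t}$ lies within $\eta t$ of the other. Then there is a homeomorphism $g$ of $\mathbb R^n$ with $|g-\mathrm{id}|\le\sigma$ such that $X$ and $g(L_{0,10})$ coincide in the open unit ball.

The main difficulty in Theorem B(1) is that round spheres of any size have zero Möbius energy. Small energy therefore gives no density bound directly. We construct a flat sheet inside $\Sigma$ and use invariance of domain to show that it is all of $\Sigma$.

## 2. Limits of manifolds with small energy

### Intersection numbers

Consider the $(n-m)$-disc
$$D=D(a,V,t)=\{a+w:\ w\in V^\perp,\ |w|\le t\},$$
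with rim $\partial D$. If $\partial D\cap\Sigma=\emptyset$, let $\deg(\Sigma,D)\in\mathbb Z/2$ be the mod 2 degree at $0$ of the map $y\mapsto V(y-a)$ on $\Sigma\cap\{|y-a|<t\}$. This is the linking number of $\partial D$ with $\Sigma$. It is invariant under deformations of $D$ whose rims avoid $\Sigma$, and it vanishes if $D\cap\Sigma=\emptyset$.

Let $\Sigma_k$ be rectifiable manifolds and $S$ a closed set. Suppose that $\mu_k(K)\to0$ for every compact $K$ disjoint from $S$. Call a disc $D$ with $\partial D\cap S=\emptyset$ *odd* if $\deg(\Sigma_k,D+v)=1$ for all $v$ in a fixed neighbourhood of $0$, outside a set of Lebesgue measure $o(1)$.

**Lemma 1.** In this situation, let $(D_u)_{0\le u\le1}$ be a piecewise smooth path of discs. Let $\Omega$ be compact, with $(\partial D_u+\Omega)\cap S=\emptyset$ for all $u$. Then $\deg(\Sigma_k,D_0+v)$ and $\deg(\Sigma_k,D_1+v)$ are defined and equal for all $v\in\Omega$ outside a set of measure $o(1)$. In particular, deformations whose rims avoid $S$ preserve oddness.

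*Proof.* The set $Y=\bigcup_u\partial D_u$ is a Lipschitz image of $[0,1]\times\mathbb S^{n-m-1}$. Its $d$-neighbourhood therefore has volume at most $Cd^m$ for $d\le1$. Covering a set $A$ by small sets gives $\mathcal L^n(A-Y)\le C\mathcal H^m(A)$.

Take $A=\Sigma_k\cap(Y+\Omega)$, whose measure tends to zero. For $v\in\Omega\setminus(A-Y)$, all the rims $\partial D_u+v$ avoid $\Sigma_k$. ∎

Fix a small $\delta=\delta(m,n)>0$, to be determined in Lemma 3. The pair $(0,1)$ is *good* for $\Sigma$ if some $V\in G$ satisfies:

- **(G1)** $\deg(\Sigma,D(v,V,1))=1$ for at least half, in measure, of the $v\in B(0,1/4)$.
- **(G2)** $\mu\{y\in B(0,2):|V^\perp y|+|P_y-V|>\delta\}\le\delta$.

The pair $(a,t)$ is good if $(0,1)$ is good for $(\Sigma-a)/t$. In that case $\operatorname{dist}(a,\Sigma)\le2t$.

**Lemma 2.** A connected rectifiable manifold contains a point $x$ such that $(x,t)$ is good for all small $t$.

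*Proof.* By Alexander duality, some $(n-m-1)$-cycle mod 2 in $\mathbb R^n\setminus\Sigma$ has linking number one with $\Sigma$. (In codimension one we use reduced homology.) After pushing it into a fine cubical grid, we may write it as the boundary of a sum of $(n-m)$-cubes.

Since $\mathcal H^{m+1}(\Sigma)=0$, a generic small translation makes the boundaries of all these cubes avoid $\Sigma$. One cube then has intersection number one with $\Sigma$, and so do its nearby translates. Let $W\in G$ be orthogonal to this cube.

Let $O$ be the Borel set of $y\in\Sigma$ such that $\deg(\Sigma,D(y,W,1/l))=1$ for all large integers $l$. By the area formula, almost every fibre of $W|_\Sigma$ is finite and consists of points where $W|_{P_y}$ is invertible. By additivity of the degree, $O$ meets a set of such fibres of positive measure. Hence $W|_{P_y}$ is invertible on a subset of $O$ of positive measure.

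Choose $x$ in this subset with two further properties, both of which hold almost everywhere. First, $x$ is a Lebesgue point of $P$ and of $1_O$. Second, some $C^1$ submanifold $M\ni x$, tangent to $V=P_x$, satisfies
$$\mathcal H^m((\Sigma\triangle M)\cap B(x,t))=o(t^m).$$

Let $t_k\to0$ and $\Sigma_k=(\Sigma-x)/t_k$. Then (G2) holds for large $k$, and Lemma 1 applies with $S=V$. For $v$ in a small ball, outside a set of measure $o(1)$, the disc $D(v,W,1)$ meets $\Sigma_k$ in exactly one point. This point is interior to the disc and lies in the rescaled set $O$. So $D(0,W,1)$ is odd.

The complements of $V$ form a connected set, so Lemma 1 shows that every $D(v,V,1)$ with $|v|\le1/4$ is odd. Thus (G1) holds for large $k$. ∎

### The compactness lemma

A *sphere* will mean a round $m$-sphere or an affine $m$-plane. Its radius is $\varrho(S)\in(0,\infty]$, and we put $\hat S=\{(y,T_yS):y\in S\}$.

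**Lemma 3.** If $\delta$ is small, there is $\theta\in(0,1/2)$ with the following property. Let $p>m$, and let $\Sigma_k$ be rectifiable manifolds with $E_{m/p,p}(\Sigma_k\cap B(0,L))\to0$ for every $L$, or with the same property for $TP_{m/p,p}$. Suppose $(b_k,1)$ is good for $\Sigma_k$, where $b_k$ is bounded. Then, along a subsequence, there is a sphere $S$ such that:

- **(a)** $\hat\mu_k(K)\to0$ for every compact $K$ disjoint from $\hat S$.
- **(b)** If $a_k\to a$ and $(a_k,t)$ is good for infinitely many $k$, then $\operatorname{dist}(a,S)\le t/3$ and $t\le\varrho(S)$.
- **(c)** Every disc $D(a,T_aS,t)$ with $a\in S$ and $0<t<\varrho(S)$ is odd.
- **(d)** If $a_k\to a\in S$ and $0<t\le\theta\varrho(S)$, then $(a_k,t)$ is good for all large $k$.

*Proof.* We may assume $b_k=0$. Pass to a subsequence such that $\hat\mu_k(U)$ converges in $[0,\infty]$ for each $U$ in a countable base of $\mathbb R^n\times G$. Let $Z$ be the closed set of points all of whose basic neighbourhoods have positive limit. Then $\hat\mu_k(K)\to0$ for every compact $K$ disjoint from $Z$. Since the energies tend to zero, the energy integrand vanishes at all pairs $(x,P),(y,Q)\in Z$ with $x\ne y$.

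*A large piece of $Z$.* We may assume that the planes $V_k$ in the definition of goodness converge to some $V$. By (G1), the projection $V_k(\Sigma_k\cap B(0,2))$ covers a subset of $V_k\cap B(0,1/4)$ of measure at least $2c_0$, where $c_0=c_0(m,n)>0$. Take $\delta\le c_0$, and define the compact set
$$Z_0=\{y:\ |Vy|\le\tfrac14,\text{ and }|V^\perp y|+|P-V|\le\delta\text{ for some }(y,P)\in Z\}.$$
Up to mass $o(1)$, the points of $\Sigma_k$ that satisfy these inequalities with $V_k$ and $P_y$ lie in any given neighbourhood of $Z_0$. By (G2), their projection has measure at least $c_0$. Hence
$$\mathcal H^m(VZ_0)\ge c_0. \tag{2}$$

*Proof of (a).* Let $Z'$ be the projection of $Z$ to $\mathbb R^n$. For the tangent-point energy, $Z'\subset x+P$ for every $(x,P)\in Z$. By (2), all these planes equal the affine hull of $Z'$, which we take as $S$.

For the Möbius energy, fix $x_0\in Z_0$ and $(x_0,P_0)\in Z$ with $|P_0-V|\le\delta$. Put $\iota y=(y-x_0)/|y-x_0|^2$. For distinct $x,y\in Z'\setminus\{x_0\}$ we have
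$$R_{\iota x,\iota y}=R_{x_0y}R_{xy}R_{x_0x}.$$
To check this, take $x_0=0$ and identify a plane containing $x,y$ with $\mathbb C$. There $\iota z=1/\bar z$, and the reflection with normal $w$ is $z\mapsto-(w/\bar w)\bar z$. Both sides are the identity on the orthogonal complement.

The right side preserves $P_0$, because the integrand vanishes on $Z$. Hence $\iota x-\iota y\in P_0\cup P_0^\perp$. A set all of whose differences lie in $P_0\cup P_0^\perp$ is contained in a translate of $P_0$ or in a translate of $P_0^\perp$.

Suppose the second case holds. If $y,y'\in Z_0$ are at distance at least $\delta^{1/3}$ from $x_0$, then $|P_0^\perp\iota y|$ and $|P_0^\perp\iota y'|$ are at most $3\delta^{1/3}$. Therefore
$$|y-y'|\le|\iota y-\iota y'|\le6\delta^{1/3}.$$
So two balls of radius $6\delta^{1/3}$ cover $Z_0$. This contradicts (2) if $\delta$ is small.

Thus $Z'$ lies on a sphere $S$ tangent to $P_0$ at $x_0$. Since $T_yS=R_{x_0y}P_0R_{x_0y}$ for $y\in S\setminus\{x_0\}$, we obtain $Z\subset\hat S$.

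*Proof of (b).* On a round sphere of radius $\varrho$, the points with $|T_yS-V|\le\delta$ lie in two balls of radius $C\delta\varrho$. So (2) gives $\varrho(S)\ge1/(C\delta)\ge2$. Also $\emptyset\neq Z_0\subset S\cap B(0,1/3)$. After translating and scaling, the derivation of (2) applies to any convergent sequence of good pairs $(a_k,t)$. This proves (b).

*Proof of (c).* By the radius bound, $S\cap B(0,3)$ lies within $C\delta$ of $V$. On $B=B(0,1/4)$, let $f_k$ be the indicator function of $\{v:\deg(\Sigma_k,D(v,V_k,1))=1\}$. After rotating $\Sigma_k$ by rotations tending to the identity, we have $V_k=V$. Lemma 1 then gives, for each $h\in\mathbb R^n$,
$$\int_{B\cap(B-h)}|f_k(v+h)-f_k(v)|\,dv\to0.$$
Integrating in $h$ yields $\iint_{B\times B}|f_k(v)-f_k(v')|\to0$. By (G1), $f_k\to1$ in measure.

The proof of Lemma 1 applies uniformly to the short paths from $D(0,V_k,1)$ to $D(0,V,1)$. So $D(0,V,1)$ is odd for the unrotated sequence. With rims avoiding $S$, this disc can be deformed to $D(x_0,T_{x_0}S,1)$ for any $x_0\in Z_0$, and then to any disc in (c).

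*Proof of (d).* Take $V=T_aS$. If $\theta$ is small in terms of $\delta$, then
$$|V^\perp(y-a)|/t+|T_yS-V|\le\delta/2\qquad\text{on }S\cap B(a,3t).$$
So (a) gives (G2). By (c) and Lemma 1, the discs $D(a+v,V,t)$ with $|v|\le t/2$ are odd. This gives (G1). ∎

## 3. Proof of Theorem B(1)

The components of $\Sigma$ are finitely many disjoint compact sets, so we may assume that $\Sigma$ is connected. Since $\Sigma$ is bounded, we may also assume $sp=m$. The part of the energy with $|x-y|\le d$ tends to zero with $d$. By scale invariance, every sequence $(\Sigma-x_k)/t_k$ with $t_k\to0$ satisfies the energy hypothesis of Lemma 3.

Put $r_j=\theta^j$ and
$$A_j=\{a\in\mathbb R^n:(a,r_j)\text{ is good}\},\qquad \Gamma_j=\{x:\operatorname{dist}(x,A_i)\le r_i\text{ for all }i\ge j\}.$$
The $\Gamma_j$ are increasing closed subsets of $\Sigma$. By Lemma 2, they are nonempty for large $j$.

**Step 1: for large $j$, every $a\in A_j$ is within $r_j$ of $\Gamma_j$.**

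For large $j$, every $a\in A_j$ is within $r_j/2$ of a point of $A_{j+1}$. Otherwise, rescale a sequence of counterexamples and apply Lemma 3. By (b), $\varrho(S)\ge1$ and $S$ contains a point $b$ with $|b|\le1/3$. By (d), $(b,\theta)$ is eventually good, a contradiction.

Iterating gives points $a_i\in A_i$ with $a_j=a$ and $|a_{i+1}-a_i|\le r_i/2$. Their limit is within $r_i$ of each $a_i$, so it lies in $\Gamma_j$.

**Step 2: blow-ups of the sets $\Gamma_j$.**

Let $j_k\to\infty$ and $x_k\in\Gamma_{j_k}$. Apply Lemma 3 to $\Sigma_k=(\Sigma-x_k)/r_{j_k}$. Along a subsequence it gives a sphere $S$ with $\varrho(S)\ge1$. Let $A_i^k$ and $\Gamma_i^k$ be the rescalings of $A_{j_k+i}$ and $\Gamma_{j_k+i}$.

Call $i\in\mathbb Z$ *admissible* if $\theta^i\le\theta\varrho(S)$. Every $i\ge1$ is admissible, and every integer is admissible if $S$ is a plane. We claim that for admissible $i,i'$ and every $L$,
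$$\begin{gathered}\Gamma^k_{i'}\cap B(0,L)\subset A_i^k\cap\Gamma_i^k\quad\text{for large }k,\\ \Gamma_i^k\to S\quad\text{locally in Hausdorff distance.}\end{gathered}\tag{3}$$

By (b), any limit point of the sets $\Gamma_{i'}^k$ is within $2\theta^l$ of $S$ for every $l\ge i'$. So it lies on $S$. By (d) and compactness, for each admissible $l$ we have $\Gamma_{i'}^k\cap B(0,L)\subset A_l^k$ for large $k$. Applying this to $l=i$ and to all $i\le l<i'$ proves the inclusion.

Conversely, each $a\in S$ eventually belongs to $A_{i'}^k$, by (d). By Step 1 and the inclusion, it is eventually within $\theta^{i'}$ of $\Gamma_i^k$. Since $i'$ can be arbitrarily large, (3) follows. In particular $0\in S$.

Arguing by contradiction, we deduce from (3) that there is $j_0$ such that
$$x\in A_{j+1}\quad\text{and}\quad\Gamma_{j+2}\cap B(x,r_j)\subset\Gamma_{j+1}\qquad(j\ge j_0,\ x\in\Gamma_j). \tag{4}$$

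**Step 3: if $j\ge j_0$ and $x\in\Gamma_j$, then $X=\Gamma_{j+1}$ is a neighbourhood of $x$ in $\Sigma$.**

Let $y\in X\cap B(x,r_j/2)$. By (4), $y\in A_l$ for all $l\ge j+2$. So for $i\ge j+2$, every point of $\Gamma_i\cap B(y,r_i)$ lies in $\Gamma_{j+2}\cap B(x,r_j)$, and hence in $X$. Thus
$$X\cap B(y,r_i)=\Gamma_i\cap B(y,r_i).$$

Apply Step 2 to any sequence of such points $y_k$ and any indices $i_k\to\infty$. For each fixed $l$, eventually $y_k\in A_{i_k-l}$. By (b), the limit sphere has infinite radius, so it is a plane through $0$. By (3), the rescalings of $X$ converge to this plane in the open unit ball.

Consequently $X$ satisfies Reifenberg's hypothesis in a small ball about $x$, with arbitrarily small $\eta$. So $X$ contains an open $m$-cell containing $x$. By invariance of domain, this cell is open in $\Sigma$.

**Step 4: $\Gamma_j=\Sigma$ for large $j$.**

Suppose that $x_k\in\Gamma_{j_k}\setminus\Gamma_{j_k-1}$ with $j_k\to\infty$, and apply Step 2. If $S$ is a plane, (3) with $i=-1$ and $i'=0$ gives a contradiction.

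If $S$ is round, choose $L$ with $S\subset B(0,L/2)$. For large $k$, the nonempty compact set $\Gamma_1^k\cap B(0,L)$ lies in the interior of $B(0,L)$ and equals $\Gamma_2^k\cap B(0,L)$. By Step 3 it is open in $\Sigma_k$, so it is all of $\Sigma_k$. This is impossible, because $\operatorname{diam}\Sigma_k\to\infty$.

Hence the sequence $\Gamma_j$ is eventually constant. Its final value is nonempty, closed, and open by Step 3. So it equals $\Sigma$.

By (3), any blow-up sequence with radii among the $r_j$ now subconverges locally in Hausdorff distance to a sphere through $0$. The sets $\Sigma_k$ are connected and their diameters tend to infinity, so this sphere is a plane $V$. Property (a) holds. Property (c), applied to small discs, gives by projection
$$\liminf_k\mu_k(B(a,t))\ge\omega_mt^m\qquad(a\in V,\ t>0). \tag{5}$$
Every small radius is comparable to some $r_j$. So Hausdorff convergence, (a) and (5) hold along a subsequence of every blow-up sequence.

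**Step 5: the upper mass bound.**

Fix a small $\eta>0$. By Step 4, for all $y\in\Sigma$ and all $t$ below a uniform threshold, there is $W_{y,t}\in G$ such that $\Sigma\cap B(y,t)$ lies within $\eta t$ of $y+W_{y,t}$ and
$$\mu(B(y,t))\ge\tfrac12\omega_mt^m,\qquad \mu\{z\in B(y,3t):|P_z-W_{y,t}|>\eta\}\le\eta t^m .$$

Fix $x\in\Sigma$ and a small $r$. Put $W=W_{x,r}$ and $N=\{z\in B(x,3r):|P_z-W|>\eta\}$. Let $F$ be the set of $y\in\Sigma\cap B(x,r)$ such that $|W_{y,t}-W|\le2\eta$ for all $t\le2r$.

For $y,y'\in F$ we have $|W^\perp(y-y')|\le3\eta|y-y'|$. So $F$ has outer measure at most $(1+C\eta)\omega_mr^m$.

For every other $y\in\Sigma\cap B(x,r)$, there is $t\le2r$ with $|W_{y,t}-W|>2\eta$. Then $\mu(B(y,t)\setminus N)\le\eta t^m$, and therefore $\mu(B(y,t))\le2\mu(B(y,t)\cap N)$. Besicovitch's covering theorem gives
$$\mu(B(x,r)\setminus F)\le C\mu(N)\le C\eta r^m .$$

Thus $\mu(B(x,r))\le(1+o(1))\omega_mr^m$, uniformly in $x$. Together with (a) and (5), this gives varifold convergence of the blow-ups with multiplicity one. ∎

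## 4. Proof of Theorem B(2)

From now on $\Sigma$ is vanishing chord-arc. Radii are small, and constants may depend on $\Sigma,s,p$. We write $\operatorname{avg}$ for averages with respect to $\mu$. Define
$$\tau(x,r)=\min_{V\in G}r^{-m}\int_{B(x,r)}|P_y-V|\,d\mu(y).$$
Let $V_{x,r}$ be a minimizer, and let $b_{x,r}$ be the barycentre of $\mu$ on $B(x,r)$.

Uniformly in $x\in\Sigma$, we have $\tau(x,r)\to0$ and $\mu(B(x,r))/r^m\to\omega_m$. Also, $\Sigma$ and $x+V_{x,r}$ are $o(r)$-close in $B(x,r)$. The triangle inequality gives
$$|V_{x,r}-W|\le Cr^{-m}\int_{B(x,r)}|P-W|\,d\mu\qquad(W\in G). \tag{6}$$

**Lemma 4.** With $V=V_{x,8r}$,
$$\operatorname{avg}_{y\in B(x,r)}|V^\perp(y-b_{x,r})|\le Cr\,\tau(x,8r).$$

*Proof.* Write $\tau=\tau(x,8r)$ and fix a small constant $\eta_0$. Let $F$ be the set of $y\in\Sigma\cap B(x,2r)$ such that $\int_{B(y,t)}|P-V|\,d\mu\le\eta_0t^m$ for all $t\le4r$. The maximal inequality gives $\mu(B(x,2r)\setminus F)\le Cr^m\tau$. In particular $F\neq\emptyset$.

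By (6) and flatness, $|V^\perp(y-y')|\le|y-y'|/2$ on $F$. So $F$ lies in the graph of a 1-Lipschitz map $u:V\to V^\perp$. Almost everywhere on $F$ the tangent planes of the graph and of $\Sigma$ agree, so $|Du(Vy)|\le C|P_y-V|$ there.

By Reifenberg's theorem and Brouwer's fixed point theorem, $V(\Sigma\cap B(x,2r))$ contains $\Delta=V\cap B(Vx,r)$. Hence $\mathcal H^m(\Delta\setminus VF)\le Cr^m\tau$, and so $\int_\Delta|Du|\le Cr^m\tau$.

Let $\bar u$ be the mean of $u$ on $\Delta$. The Euclidean Poincaré inequality gives
$$\int_{F\cap B(x,r)}|V^\perp y-\bar u|\,d\mu\le Cr^{m+1}\tau.$$
The same bound holds on $B(x,r)\setminus F$, where the integrand is at most $Cr$. Replacing $\bar u$ by the mean $V^\perp b_{x,r}$ costs a factor of two. ∎

Fix $x$ and write $B_j,\tau_j,V_j,b_j$ for these objects at radius $2^{-j}$. For $i\le j$ put
$$\Theta_{i,j}=\sum_{l=i-3}^{j-3}\tau_l,\qquad V=V_{i-3}.$$
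By (6), $|V_{l-3}-V|\le C\Theta_{i,j}$ for $i\le l\le j$. Lemma 4 therefore bounds both $\operatorname{avg}_{B_l}|V^\perp(y-b_l)|$ and $|V^\perp(b_{l+1}-b_l)|$ by $C2^{-l}\Theta_{i,j}$. Summing, we get
$$\operatorname{avg}_{y\in B_l}|V^\perp(y-b_j)|\le C2^{-l}\Theta_{i,j}\qquad(i\le l\le j). \tag{7}$$

Set $a_j=2^{js}\|\tau(\cdot,2^{-j})\|_{L^p(\mu)}$. Each $a_j$ is finite. We show that finiteness of any of the three quantities implies $(a_j)\in\ell^p$, and that $(a_j)\in\ell^p$ implies $I[\lambda]<\infty$. By (1), this proves the theorem.

For $f\ge0$, let $M_jf(x)$ be the average of $f$ over $B_j\times B_j$. Jensen's inequality and Fubini's theorem give
$$\sum_j2^{jsp}\|M_jf\|_p^p\le C\sum_j2^{j(m+sp)}\iint_{|y-z|\le2^{1-j}}f^p\,d\mu\,d\mu\le CI[f]. \tag{8}$$

**The case $[P]_{s,p}<\infty$.** We have $\tau_j\le CM_j(|P_y-P_z|)$, so (8) applies.

**The case $TP_{s,p}<\infty$.** The matrix
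$$K=4^j\operatorname{avg}_{z\in B_j}(z-b_j)\otimes(z-b_j)$$
equals $V_j/(m+2)+o(1)$, uniformly in $x$. Let $W$ be the span of the eigenvectors of its $m$ largest eigenvalues. For almost every $y\in B_j$,
$$|P_y-W|=|P_y^\perp W|\le C|P_y^\perp K|\le C\operatorname{avg}_{z\in B_j}\beta(y,z).$$
Hence $\tau_j\le CM_j\beta$, and (8) applies.

**The case $E_{s,p}<\infty$.** We compare two nearby tangent planes through a distant third point. Let $N\ge3$ and $i=j-N$. Take $y,y'\in B_j$ and $z\in B_i\setminus B_{i+1}$. This annulus has measure comparable to $2^{-im}$.

By (1),
$$R_{zy}P_zR_{zy}-P_z=\Lambda(y-z)\big[P_z^\perp(y-z)\big],$$
where the linear map $\Lambda(w)$ is smooth and homogeneous of degree $-1$ in $w\neq0$. Subtracting the same formula for $y'$ gives
$$|P_y-P_{y'}|\le\kappa(z,y)+\kappa(z,y')+C2^i|P_z^\perp(y-y')|+C2^{2i-j}|P_z^\perp(y-z)|.$$

Average over $y,y',z$. We have $\operatorname{avg}_{B_i}|P_z-V|\le C\tau_{i-3}$. Together with (7), this bounds the average of $|P_z^\perp(y-y')|$ by $C2^{-j}\Theta_{i,j}$, and that of $|P_z^\perp(y-z)|$ by $C2^{-i}\Theta_{i,j}$. Consequently
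$$\tau_j\le C2^{-N}\sum_{l=3}^{N+3}\tau_{j-l}+C_NM_{j-N}\kappa,$$
where $C$ is independent of $N$. For all $j\ge j_1(N)$ it follows that
$$a_j\le C2^{-N}\sum_{l=3}^{N+3}2^{ls}a_{j-l}+C_N2^{js}\|M_{j-N}\kappa\|_p .$$
The coefficients in the sum total at most $C2^{-N(1-s)}$. Choose $N$ so that this is at most $1/2$. Take the $\ell^p$ norm over $j_1\le j\le J$ and absorb the sum, leaving finitely many initial terms. By (8), the resulting bound is independent of $J$. So $(a_j)\in\ell^p$.

**The converse.** Suppose $(a_j)\in\ell^p$. Define
$$h(x,r)=\operatorname{avg}_{z\in B(x,r)}\Big(|P_z-P_x|+\frac{|P_x^\perp(z-x)|}{r}\Big).$$
At a Lebesgue point of $P$ we have $V_j\to P_x$ and $b_j\to x$. So $|P_x-V_{i-3}|\le C\Theta_{i,\infty}$, and (7) gives $h(x,2^{-i})\le C\Theta_{i,\infty}$. Thus
$$2^{is}\|h(\cdot,2^{-i})\|_p\le C\sum_{l\ge i-3}2^{(i-l)s}a_l .$$
The right side is in $\ell^p$, by Young's inequality.

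If $r/4\le|x-y|\le r/2$, average the inequalities
$$|P_x-P_y|\le|P_x-P_z|+|P_z-P_y|,$$
$$|P_x^\perp(y-x)|\le|P_x^\perp(z-x)|+|P_y^\perp(z-y)|+r|P_x-P_y|$$
over $z\in B(x,r/2)$. This gives $\lambda(x,y)\le C(h(x,r)+h(y,r))$. Summing over dyadic $r$ proves $I[\lambda]<\infty$. ∎

## 5. Proof of Theorem C

### Construction

Let $\phi\ge0$ be a smooth radial function on $\mathbb R^n$, positive exactly on the open unit ball, with $\phi(0)=1$. For $\operatorname{dist}(z,\Sigma)<\varepsilon$, let $\nu_z$ be the probability measure proportional to $\phi((y-z)/\varepsilon)\,d\mu(y)$. Put
$$b(z)=\int y\,d\nu_z(y),\qquad \bar P(z)=\int P_y\,d\nu_z(y).$$
These functions are smooth in $(z,\varepsilon)$.

Consider a blow-up sequence with radii $r_k$ that converges to $V$, and take $\varepsilon=tr_k$ with $t$ near $1$. By varifold convergence, the rescaled functions $b$ and $\bar P$ converge to $Vz$ and $V$. The convergence is in $C^\infty_{\rm loc}$ on $\{(z,t):|V^\perp z|<t\}$.

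In particular, $\operatorname{dist}(\bar P,G)\to0$ uniformly on $\{\operatorname{dist}(z,\Sigma)\le\varepsilon/2\}$. There, let $\Pi(z)\in G$ be the spectral projection for the $m$ largest eigenvalues of $\bar P(z)$. Define
$$\Phi(z)=\Pi(z)^\perp(z-b(z)),\qquad \Sigma_\varepsilon=\{z:\operatorname{dist}(z,\Sigma)<\varepsilon/2,\ \Phi(z)=0\}.$$
Along the blow-up, the rescaled $\Phi$ converges smoothly to $V^\perp z$. Since $\Phi(z)\in\Pi(z)^\perp$, the equation $\Phi=0$ is equivalent to $V^\perp\Phi=0$ for large $k$. The implicit function theorem now gives:

> **(∗)** On every compact set, the rescaled $\Sigma_{tr_k}$ is the graph over $V$ of a function that tends to zero in $C^\infty$, jointly in the space variable and in $t$.

This holds along a subsequence of every blow-up sequence. Therefore, for small $\varepsilon$, the $\Sigma_\varepsilon$ form a smooth family of closed submanifolds at Hausdorff distance $o(\varepsilon)$ from $\Sigma$. For the same reason:

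- $\pi_\varepsilon$ is smooth on the $2\varepsilon$-neighbourhood of $\Sigma_\varepsilon$, with $|D\pi_\varepsilon|\le2$.
- $\mu_\varepsilon(B(z,t))\le Ct^m$ for $t\le4\varepsilon$.
- Points $z,w\in\Sigma_\varepsilon$ with $|z-w|\le4\varepsilon$ are joined in $\Sigma_\varepsilon$ by a path of length at most $2|z-w|$.

### The isotopy

Let $v_\varepsilon$ be the normal velocity of the family. Extend it to $\mathbb R^n$ by
$$X_\varepsilon(z)=\phi\big((z-\pi_\varepsilon z)/\varepsilon\big)\,v_\varepsilon(\pi_\varepsilon z),$$
and by zero away from $\Sigma_\varepsilon$. By (∗), there is $\varepsilon_0$ such that $|X_\varepsilon|\le1$ and $|DX_\varepsilon|\le1/(2\varepsilon)$ for $\varepsilon\le\varepsilon_0$.

Solve $\partial_\varepsilon\Psi_\varepsilon=X_\varepsilon\circ\Psi_\varepsilon$ with $\Psi_{\varepsilon_0}=\mathrm{id}$. Then $\Psi_\varepsilon(\Sigma_{\varepsilon_0})=\Sigma_\varepsilon$. As $\varepsilon\to0$, the maps $\Psi_\varepsilon$ converge to a map $\Psi_0$ with $|\Psi_\varepsilon-\Psi_0|\le\varepsilon$. Gronwall's inequality gives
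$$|\Psi_0(a)-\Psi_0(a')|\ge(\varepsilon/\varepsilon_0)^{1/2}|a-a'|-2\varepsilon.$$
For $a\ne a'$, the right side is positive when $\varepsilon$ is small.

So $\Psi_0$ is continuous, injective, and the identity outside a compact set. It is therefore a homeomorphism. Hausdorff convergence gives $\Psi_0(\Sigma_{\varepsilon_0})=\Sigma$. We take $H_\varepsilon=\Psi_\varepsilon\circ\Psi_0^{-1}$.

### Varifold convergence

Let $g\in C_c(\mathbb R^n\times G)$. At scale $\varepsilon$, the sets $\Sigma$ and $\Sigma_\varepsilon$ have the same varifold blow-up limits. Hence, uniformly in $u\in\mathbb R^n$,
$$\int\phi\big((z-u)/\varepsilon\big)\,g(z,W)\,d(\hat\mu_\varepsilon-\hat\mu)(z,W)=o(\varepsilon^m).$$
The left side vanishes unless $u$ lies in the $2\varepsilon$-neighbourhood of $\Sigma$, which has volume at most $C\varepsilon^{n-m}$. Integrating in $u$ and dividing by $\varepsilon^n\int\phi$ gives $\int g\,d(\hat\mu_\varepsilon-\hat\mu)\to0$.

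### A pointwise estimate

Put $h_\varepsilon(x)=h(x,10\varepsilon)$, and let $\mathrm{II}$ be the second fundamental form of $\Sigma_\varepsilon$. We claim that for almost every $x\in\Sigma$ and all $z\in\Sigma_\varepsilon\cap B(x,9\varepsilon)$,
$$\varepsilon^{-1}|P_x^\perp(z-x)|+|Q_z-P_x|+\varepsilon|\mathrm{II}_z|\le Ch_\varepsilon(x). \tag{9}$$

Normalize $x=0$ and $\varepsilon=1$, and write $h=h_\varepsilon(x)\le2$. The normalizing mass of $\nu_z$ is bounded below. Differentiating under the integral shows that $\bar P-P_x$ and $P_x^\perp b$ are $O(h)$ at $z$, together with their first two derivatives. The same then holds for $\Pi-P_x$. The function $b$ and its first two derivatives are $O(1)$. Hence
$$\Phi(z)-P_x^\perp z=(\Pi^\perp-P_x^\perp)(z-b)-P_x^\perp b$$
is $O(h)$, together with its first two derivatives.

For a unit vector $v\in Q_z$ we have
$$\Phi(z)=0,\qquad D\Phi\,v=0,\qquad D\Phi\,\mathrm{II}(v,v)=-D^2\Phi(v,v).$$
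By the blow-up description, $|D\Phi\,w|\ge|w|/2$ for normal vectors $w$. The three equations give the three bounds in (9).

### No energy concentrates on the diagonal

Assume $[P]_{s,p}<\infty$. Let $J(\rho)$ be the part of $I[\lambda]$ with $|x-y|\le\rho$. By Theorem B(2), $J(\rho)\to0$ as $\rho\to0$. Define $\lambda_\varepsilon$ and $J_\varepsilon$ in the same way on $\Sigma_\varepsilon$.

Since $h(x,r)\le\operatorname{avg}_{B(x,r)}\lambda(x,\cdot)$, Jensen's inequality gives
$$\varepsilon^{-sp}\|h_\varepsilon\|_p^p\le CJ(10\varepsilon). \tag{10}$$

Let $z,w\in\Sigma_\varepsilon$, and take $x\in\Sigma\cap B(z,\varepsilon)$ and $y\in\Sigma\cap B(w,\varepsilon)$. If $|z-w|\le4\varepsilon$, integrating the curvature bound in (9) along a short path gives
$$\lambda_\varepsilon(z,w)\le C\,\frac{|z-w|}{\varepsilon}\,h_\varepsilon(x). \tag{11}$$
If $|z-w|>4\varepsilon$, then $\frac12|z-w|\le|x-y|\le\frac32|z-w|$. Write $w-z=(w-y)+(y-x)+(x-z)$, and use (9) together with
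$$|P_x^\perp(w-y)|\le|P_y^\perp(w-y)|+\varepsilon|P_x-P_y|.$$
This yields
$$\lambda_\varepsilon(z,w)\le C\big(\lambda(x,y)+h_\varepsilon(x)+h_\varepsilon(y)\big). \tag{12}$$

Raise (11) and (12) to the power $p$ and divide by $|z-w|^{m+sp}$. Average in $x,y$ and integrate in $z,w$. To exchange the order of integration, use $\mu(B(z,\varepsilon))\ge\varepsilon^m/C$ and $\mu_\varepsilon(B(x,\varepsilon))\le C\varepsilon^m$. Since $0<s<1$, we also have
$$\int_{B(z,4\varepsilon)}\frac{\varepsilon^{-p}\,d\mu_\varepsilon(w)}{|z-w|^{m+sp-p}}+\int_{|x-y|\ge\varepsilon}\frac{d\mu(y)}{|x-y|^{m+sp}}\le C\varepsilon^{-sp}.$$
We obtain, for $\rho\ge5\varepsilon$,
$$J_\varepsilon(\rho)\le CJ(2\rho)+C\varepsilon^{-sp}\|h_\varepsilon\|_p^p\le CJ(2\rho). \tag{13}$$

### Conclusion

For part 2, multiply $f$ by a continuous cutoff that vanishes for $|x-y|\le\rho/2$ and equals one for $|x-y|\ge\rho$. The resulting integrals converge, by varifold convergence. By (13), the errors on $\Sigma$ and on $\Sigma_\varepsilon$ are at most $CJ(2\rho)$. Let $\rho\to0$.

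For part 1, put $q=Q\circ\pi_\varepsilon$. By (9), $|q-P|\le Ch_\varepsilon$. By (11), $|q(x)-q(y)|\le C|x-y|h_\varepsilon(x)/\varepsilon$ when $|x-y|\le\varepsilon$. Use the first bound for $|x-y|>\varepsilon$ and the second for $|x-y|\le\varepsilon$. This gives
$$\|q-P\|_p^p+[q-P]_{s,p}^p\le C\varepsilon^{-sp}\|h_\varepsilon\|_p^p+CJ(\varepsilon),$$
which tends to zero by (10). ∎

## 6. The oriented energy, and two examples

**End of the proof of Theorem A.** Suppose $E_{KS}(\Sigma)<\infty$, and take $s=1/2$ and $p=2m$. We have
$$1-\cos\vartheta=\tfrac12|R_{xy}\xi_x+\xi_y|^2\ge\kappa^2/C,\qquad |R_{xy}\xi_x+\xi_x|=2\beta.$$
By the first relation and Theorem B, $\Sigma$ is vanishing chord-arc and $I[\beta]<\infty$. The second relation then gives $I[\,|\xi_x-\xi_y|\,]<\infty$. Since $sp=m$, Jensen's inequality shows that $\xi$ has vanishing mean oscillation. So along blow-ups, $\xi$ subconverges in measure to a constant orientation of the limit plane.

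It follows that, uniformly in $z\in\Sigma_\varepsilon$, the average $\int\xi\,d\nu_z$ is within $o(1)$ of one orientation $\xi_z^\varepsilon$ of $Q_z$. This orients $\Sigma_\varepsilon$ continuously.

In the definitions of $\lambda$ and $h$, replace differences of planes by differences of their orientations. Then (9) also holds with $|\xi_z^\varepsilon-\xi_x|$ in place of $|Q_z-P_x|$. Indeed, if $\langle\xi_z^\varepsilon,\xi_x\rangle\ge0$, the two quantities are comparable. Otherwise $|\int\xi\,d\nu_z-\xi_x|\ge1$, so $h_\varepsilon(x)\ge1/C$.

The proofs of varifold convergence and of (10)–(13) now apply unchanged to oriented planes. Since $(1-\cos\vartheta)^m\le C\lambda^{2m}$, the cutoff argument gives $E_{KS}(\Sigma_\varepsilon)\to E_{KS}(\Sigma)$. ∎

**The condition $sp\ge m$ in Theorem B(1) is sharp.** Let $\Sigma$ be smooth except at $0$, near which it is the graph of $u\mapsto|u|$. Then $\lambda(x,y)\le C\min(1,|x-y|/|x|)$. Hence $I[\lambda]\le C\int|x|^{-sp}\,d\mu$, which is finite for $sp<m$. But $\Sigma$ is not vanishing chord-arc.

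**Finite energy does not imply a Lipschitz graph structure.** Let $p>m\ge2$, and let $\Sigma_0$ be a smooth closed submanifold that agrees with $V\in G$ near $0$. Let $U_\alpha$ be the rotation by the angle $\alpha$ in a plane spanned by a vector of $V$ and a vector of $V^\perp$. Put
$$\psi(x)=U_{\alpha(|x|)}x,$$
where $\alpha$ is smooth on $(0,\infty)$, equals $\log\log(1/r)$ for small $r$, and vanishes for large $r$.

The map $\psi$ is bi-Lipschitz. Because $r\alpha'(r)\to0$, its blow-ups subconverge to linear isomorphisms, with derivatives converging boundedly almost everywhere. So $\Sigma=\psi(\Sigma_0)$ is vanishing chord-arc. The gradient of $P\circ\psi$ is $O(1/(r\log(1/r)))$, so $P\circ\psi\in W^{1,m}\subset W^{m/p,p}$. By Theorem B, $E_{m/p,p}(\Sigma)<\infty$.

Every plane $U_\alpha V$ is a blow-up limit of $\Sigma$ at $0$. For any $W\in G$, the determinant of $WU_\alpha|_V$ takes opposite values at $\alpha=0$ and $\alpha=\pi$, so it vanishes somewhere. Hence, near $0$, $\Sigma$ is not a Lipschitz graph over any plane. Theorem A thus applies to finite energy manifolds outside the class covered by the regularity theorem of [KM].
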